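\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[unicode,hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathbb D}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
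\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}

\title[A short proof for twisted linear periods]
{A short proof of the uniqueness of\\ twisted linear periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50}
\keywords{Linear periods, equivariant distributions, reflection functors,
Fitting decomposition}

\begin{document}
\raggedbottom
\begin{abstract}
Let $\D$ be a non-Archimedean local field or its quaternion division
algebra. In characteristic zero, Li, Lu and Xiao showed that the
functionals on an irreducible representation of $\GL_{p+q}(\D)$ which
transform by a given character of $\GL_p(\D)\times\GL_q(\D)$ are all
proportional. We give a short proof, valid in every characteristic.
It uses no classification of matrix pencils, no Radon transform and no
Harish-Chandra descent.
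\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
Throughout, $F$ is a non-Archimedean local field of any characteristic,
with normalized absolute value $\nu$, and $\D$ is a central division
algebra over $F$ of degree $d\in\{1,2\}$. The adjoint $A^\dagger$ of a
matrix over $\D$ is its transpose if $d=1$, and its conjugate transpose
if $d=2$. Given $p,q\geq1$, write
\[
 n=p+q,\qquad G=\GL_n(\D),\qquad H=\GL_p(\D)\times\GL_q(\D),
\]
with $H$ embedded block diagonally. The reduced norm identifies the
abelianization of $\GL_r(\D)$ with $F^\times$ (by \cite{NM} and row
reduction). Thus the smooth characters of $H$ are the characters
\[
 \eta(a,b)=\alpha(\Nrd a)\,\beta(\Nrd b)
\]
attached to smooth characters $\alpha,\beta$ of $F^\times$.

\begin{theorem}\label{thm:main}
If $\pi$ is an irreducible smooth complex representation of $G$ and
$\eta$ is any smooth character of $H$, then
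\[
 \dim\Hom_H(\pi,\eta)\leq1.
\]
\end{theorem}

The results recalled below all assume characteristic zero.
For $\D=F$, the case $\eta=1$ is due to Jacquet--Rallis
(see \cite[Theorem~1.1]{JR}). Twists outside an exceptional set were
handled by Chen--Sun when $p=q$ (see \cite[Theorem~B]{CS}) and by Lu when
$|p-q|=1$ (see \cite[Theorem~1.1]{Lu}). Geng treats generic
representations by the theta correspondence
(see \cite[Theorem~1.1]{Geng}). Over division algebras of arbitrary
degree, uniqueness is known for $\eta=1$ and $|p-q|\leq1$
(see \cite[Theorem~2.5]{ALMSY}), and for positive $\eta$ and $p=1$
(see \cite[Theorems~A and~B]{Sharma}).

Theorem~\ref{thm:main} itself was proved by Li--Lu--Xiao
(see \cite[Theorem~1.1]{LLX}), and its Archimedean counterpart by
Li--Xiao \cite{LX}. For $\D=F$ it also follows from a stronger theorem of
Chen--Sun--Weng (see \cite[Theorem~C]{Weng}). The proofs in \cite{LLX}
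and \cite{Weng} both use generalized Harish-Chandra descent \cite{AG},
the Kronecker classification of pencils, and a transfer to a
Grassmannian, made by a Radon transform in the former and by a theta
lift in the latter. Our purpose is to do without these three tools.

As in \cite{LLX}, the method of Gelfand--Kazhdan \cite{GK} reduces
Theorem~\ref{thm:main} to a statement about distributions.

\begin{theorem}\label{thm:group}
Let $T$ be a distribution on $G$ such that
\begin{equation}\label{eq:biequiv}
 T\bigl(f(h_1^{-1}\,\cdot\,h_2)\bigr)=\eta(h_1)\eta(h_2)^{-1}T(f)
 \qquad(h_1,h_2\in H,\ f\in C_c^\infty(G)).
\end{equation}
Then $T$ is invariant under $g\mapsto g^\dagger$.
\end{theorem}

We keep the outline of \cite{LLX}, in which this is derived from two
symmetries of the action
\begin{equation}\label{eq:cyclic}
 (a,b)\cdot(X,Y)=(aXb^{-1},bYa^{-1})
 \quad\text{on}\quad
 \cE_{p,q}=\Mat_{p\times q}(\D)\oplus\Mat_{q\times p}(\D).
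\end{equation}
The square symmetry says that for $p=q$ the map
$\tau(X,Y)=(X^\dagger,Y^\dagger)$ fixes the distributions transforming by
any character of $\Nrd a/\Nrd b$. The rectangular symmetry says that for
all $p,q$ the map $\tau'(X,Y)=(Y^\dagger,X^\dagger)$ fixes the invariant
distributions. We also take from \cite{LLX} the partial Fourier
transform to pencils, and the idea of excluding singular pencils by
modular characters. The three main steps are done differently.

First, singular pencils are excluded by induction on the degree of a
polynomial null vector. The inductive step is a reflection functor of
Bernstein--Gelfand--Ponomarev \cite{BGP}, which changes neither the
stabilizer nor its character. This replaces the Kronecker form over $\D$
and the computation of morphisms between its blocks.

Second, and this is the main saving, the rectangular symmetry is a direct
consequence of the square one. For suitable rectangular matrices,
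consider the two maps
\[
 (x_2y_1,\,y_2x_1)\longleftarrow(x_1,x_2,y_1,y_2)
 \longrightarrow(x_1x_2,\,y_1y_2),
\]
a graded form of the correspondence of Kraft--Procesi \cite{KP}. They
lift invariant distributions on $\cE_{p,q}$ injectively to equivariant
distributions on $\cE_{n,n}$, and they match $\tau'$ with $\tau$.
A proper pushforward to square matrices already occurs in
\cite[Proposition~5.1]{LLX}. There it yields a bound on supports, which is
followed by a Radon parametrization, Fourier duality for a line bundle,
and a vanishing theorem on the Grassmannian. Here the lift gives the
symmetry itself.

Third, Fitting's lemma divides $G$ into $\min(p,q)+1$ strata, and an
explicit formula retracts each stratum onto the double coset of a
permutation matrix. Frobenius descent then suffices. The underlying
splitting is a coarse version of the one used for closed double cosets
in \cite{JR,LLX}, but we need neither the list of those cosets nor their
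normal spaces.

Section~\ref{sec:prelim} states the general facts on distributions that
we quote; no result on linear periods is assumed.
Sections~\ref{sec:pairs} and~\ref{sec:square} prove the square symmetry,
and Section~\ref{sec:rect} the rectangular one.
Section~\ref{sec:group} carries out the descent and proves
Theorems~\ref{thm:group} and~\ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelim}
We view $\D^r$ as a right vector space of columns, and measure ranks and
dimensions over $\D$. For $g\in\GL_r(\D)$ put
\[
 \theta(g)=(g^\dagger)^{-1},\qquad \lambda(g)=\nu(\Nrd g)^d.
\]
The adjoint preserves $\Nrd$ and the reduced trace $\Trd$. The map
$X\mapsto gXh^{-1}$ multiplies volumes in $\Mat_{r\times s}(\D)$ by
\begin{equation}\label{eq:jacobian}
 \lambda(g)^s\lambda(h)^{-r}.
\end{equation}

\subsection{Equivariant distributions and descent}
All $l$-spaces and $l$-groups (see \cite[\S1]{BZ}) are second countable.
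Let $\cS(X)=C_c^\infty(X)$, and let $\cD(X)$ be its dual. A group $L$
acting on $X$ acts on $\cS(X)$ by $(l\cdot f)(x)=f(l^{-1}x)$. We write
$\cD(X)^{L,\chi}$ for the space of $T\in\cD(X)$ with
$T(l\cdot f)=\chi(l)T(f)$ for all $l$ and $f$. For an $l$-group $S$, let
$\delta_S(s)>0$ be the factor by which $x\mapsto sxs^{-1}$ multiplies
volumes in $S$.

\begin{lemma}[Frobenius descent, {\cite[\S1.5]{Ber}}]\label{lem:frob}
Let $S$ be a closed subgroup of a unimodular $l$-group $L$, and let $\chi$
be a smooth character of $L$.
\begin{enumerate}
\item If $\cD(L/S)^{L,\chi}\neq0$, then $\chi|_S=\delta_S^{-1}$.
\item Suppose that $S$ is unimodular. If $X\to L/S$ is a continuous
$L$-map of $l$-spaces with fiber $W$ over the base point, then
$\cD(X)^{L,\chi}\simeq\cD(W)^{S,\chi}$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[1.6, 6.8, 6.9 and 6.15]{BZ}}]\label{thm:BZ}
Let a linear algebraic $F$-group act on an $F$-variety, and let $L$ and
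$X$ be their sets of $F$-points. Each orbit $Lx$ is locally closed and
homeomorphic to $L/L_x$. If $\chi$ is a smooth character with
$\cD(Lx)^{L,\chi}=0$ for all $x\in X$, then $\cD(X)^{L,\chi}=0$.
\end{theorem}

In this setting, assume that $L$ is unimodular. Call a point $x$
\emph{relevant} if $\chi|_{L_x}=\delta_{L_x}^{-1}$; this depends only on
its orbit. Call an algebraic involution $\tau$ of $X$ \emph{compatible}
if $L$ has an algebraic involutive automorphism $l\mapsto l^\tau$ with
$\tau(lx)=l^\tau\tau(x)$ and $\chi(l^\tau)=\chi(l)$. We then put
$\widetilde L=L\rtimes\{1,\tau\}$ and extend $\chi$ by
$\widetilde\chi(\tau)=-1$. The group $\widetilde L$ is unimodular, and
\begin{equation}\label{eq:odd}
 \tau\text{ acts trivially on }\cD(X)^{L,\chi}
 \quad\Longleftrightarrow\quad
 \cD(X)^{\widetilde L,\widetilde\chi}=0.
\end{equation}
The next statement is the usual orbit criterion of Gelfand--Kazhdan.

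\begin{proposition}\label{prop:orbit}
Let $\tau$ be compatible. Suppose that for each relevant $x$ there is
$l\in L$ with $\tau(x)=lx$ and $\chi(l)=1$. Then $\tau$ acts trivially on
$\cD(X)^{L,\chi}$.
\end{proposition}
\begin{proof}
Otherwise \eqref{eq:odd}, Theorem~\ref{thm:BZ} and
Lemma~\ref{lem:frob}(1) give a point $x$ with
$\widetilde\chi=\delta_{\widetilde L_x}^{-1}>0$ on $\widetilde L_x$.
Since $L_x$ is open in $\widetilde L_x$, the point $x$ is relevant. But
then $l^{-1}\tau\in\widetilde L_x$ and $\widetilde\chi(l^{-1}\tau)=-1$.
\end{proof}

\subsection{Conjugacy and the adjoint}
The following two facts are well known (see \cite{GK},
\cite[Theorem~3.1]{Ragh} and \cite[\S2]{LLX}). We recall their proofs.

\begin{lemma}\label{lem:similar}
Each $C\in\Mat_r(\D)$ is conjugate to $C^\dagger$ under $\GL_r(\D)$.
\end{lemma}
\begin{proof}
Over $\overline F$, the adjoint is the transpose of
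$\Mat_{dr}(\overline F)$ composed with an inner automorphism. So the
$F$-linear equation $uC=C^\dagger u$ has an invertible solution over
$\overline F$. Thus $\Nrd$ is a nonzero polynomial on the space of
solutions, and it has a nonzero value over the infinite field $F$.
\end{proof}

\begin{corollary}\label{cor:dual}
An irreducible smooth representation $\pi$ of $G$ satisfies
$\pi^\vee\simeq\pi\circ\theta$.
\end{corollary}
\begin{proof}
The representation $\pi$ is admissible. By Lemma~\ref{lem:similar} and
Proposition~\ref{prop:orbit}, applied to the conjugation action, its
distribution character is invariant under the adjoint. Hence $\pi^\vee$
and $\pi\circ\theta$ have the same character, and irreducible admissible
representations with the same character are isomorphic
(see \cite[\S2]{BZ}).
\end{proof}

\section{Reflection of singular pairs}\label{sec:pairs}
Let $L_r=\GL_r(\D)\times\GL_r(\D)$ act on $\cM_r=\Mat_r(\D)^2$ by
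\[
 (g,h)\cdot(A,B)=(gAh^{-1},gBh^{-1}).
\]
For a smooth character $\kappa$ of $F^\times$, define a character
$\chi_\kappa$ of $L_r$ and a real number $\sigma(\kappa)$ by
\[
 \chi_\kappa(g,h)=\kappa(\Nrd g/\Nrd h),\qquad
 |\kappa|=\nu^{d\sigma(\kappa)}.
\]
In this section, relevance refers to $\chi_\kappa$. A pair $(A,B)$ is
\emph{regular} if $A+tB$ is invertible for some $t\in F$, and
\emph{singular} otherwise. It is \emph{surjective} if
$\im A+\im B=\D^r$.

\begin{lemma}\label{lem:surjective}
If $\sigma(\kappa)\geq r$, every relevant pair is surjective.
\end{lemma}
\begin{proof}
Suppose that $(A,B)$ is relevant and not surjective. Moving within its
orbit, we may assume $\im A+\im B=\D^j\oplus0$ with $j<r$. Its stabilizer
$S$ is the unit group of the $F$-algebra
\[
 \mathfrak s=\{(x,y)\in\Mat_r(\D)^2: xA=Ay,\ xB=By\}.
\]
Near the identity, Haar measure on $S$ is an additive Haar measure of
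$\mathfrak s$, so $\delta_S$ can be computed on $\mathfrak s$. The
equations force
$x=\left(\begin{smallmatrix}x_{11}&x_{12}\\0&x_{22}\end{smallmatrix}\right)$
in blocks of sizes $j,r-j$, and they do not involve $x_{12}$ or $x_{22}$.
For $a\in\GL_{r-j}(\D)$, the element $s=(\diag(I_j,a),I_r)$ therefore lies
in $S$. Conjugation by $s$ fixes $(x_{11},y)$ and sends $(x_{12},x_{22})$
to $(x_{12}a^{-1},ax_{22}a^{-1})$. By \eqref{eq:jacobian},
$\delta_S(s)^{-1}=\lambda(a)^j$, whereas
$|\chi_\kappa(s)|=\lambda(a)^{\sigma(\kappa)}$. Hence
$\sigma(\kappa)=j<r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reflection}
If $(A,B)$ is relevant and surjective, there is a relevant pair
$(A',B')\in\cM_r$ with $AB'=BA'$.
\end{lemma}
\begin{proof}
Choose $A',B'$ so that the sequence
\[
 0\longrightarrow\D^r
 \xrightarrow{\left(\begin{smallmatrix}B'\\-A'\end{smallmatrix}\right)}
 \D^{2r}\xrightarrow{(A\ \ B)}\D^r\longrightarrow0
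\]
is exact; this is the reflection of \cite{BGP}. Let $P$ be the group of
$h\in\GL_r(\D)$ for which $\diag(h,h)$ preserves the kernel of
$(A\ \ B)$. Each $h\in P$ induces automorphisms $k$ of the left term and
$g$ of the right term. The maps $h\mapsto(g,h)$ and $h\mapsto(h,k)$ are
topological isomorphisms from $P$ onto the stabilizers of $(A,B)$ and
$(A',B')$, so they match the two modular characters. Exactness gives
$\Nrd g\,\Nrd k=(\Nrd h)^2$, whence
$\chi_\kappa(g,h)=\chi_\kappa(h,k)$. Thus $(A',B')$ is relevant.
\end{proof}

\begin{proposition}\label{prop:regular}
If $\sigma(\kappa)\geq r$, every relevant pair is regular.
\end{proposition}
\begin{proof}
Suppose that $(A,B)$ is relevant and singular. The determinant of the
$F$-linear map $w\mapsto w(A+tB)$ on $\Mat_{1\times r}(\D)$ vanishes for
all $t\in F$, hence as a polynomial in $t$. So there is a nonzero row $w$
of polynomials over $\D$, in a central variable $t$, such that
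\[
 w\,(A+tB)=0.
\]
Among all relevant pairs admitting such a row, choose $(A,B)$ and $w$
with $\deg w$ least. The pair is surjective by
Lemma~\ref{lem:surjective}. Take $(A',B')$ from
Lemma~\ref{lem:reflection}, and put $w'=wB$, so that $tw'=-wA$.
If $w'=0$, then $wA=wB=0$, which surjectivity forbids. Hence $w'\neq0$
and $\deg w'<\deg w$. But
\[
 w'(A'+tB')=w(BA'+tBB')=w(A+tB)B'=0,
\]
contradicting the choice of $w$.
\end{proof}

\section{Adjoint symmetry in the square case}\label{sec:square}
On both $\cM_r$ and $\cE_{r,r}$, let $\tau$ take the adjoint of each
component.

\begin{proposition}\label{prop:pencil}
If $\sigma(\kappa)\geq r$, then $\tau$ acts trivially on
$\cD(\cM_r)^{L_r,\chi_\kappa}$.
\end{proposition}
\begin{proof}
The involution $\tau$ is compatible, with
$(g,h)^\tau=(\theta(h),\theta(g))$. Let $(A,B)$ be relevant. By
Proposition~\ref{prop:regular}, some $A_0=A+tB$ is invertible. Put
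$C=A_0^{-1}B$. Writing $\sim$ for equivalence under $L_r$, we have by
Lemma~\ref{lem:similar}
\[
 (A_0,B)\sim(I_r,C)\sim(I_r,C^\dagger)
 \sim(A_0^\dagger,C^\dagger A_0^\dagger)=(A_0^\dagger,B^\dagger).
\]
An element $(g,h)$ realizing this equivalence carries $(A,B)$ to
$\tau(A,B)$. The equation $gA_0h^{-1}=A_0^\dagger$ gives
$\Nrd g=\Nrd h$, so Proposition~\ref{prop:orbit} applies.
\end{proof}

\begin{theorem}\label{thm:square}
Let $L_r$ act on $\cE_{r,r}$ by \eqref{eq:cyclic}, and let $\gamma$ be any
smooth character of $F^\times$. Then $\tau$ acts trivially on
$\cD(\cE_{r,r})^{L_r,\chi_\gamma}$.
\end{theorem}
\begin{proof}
Exchanging $X$ and $Y$ commutes with $\tau$ and replaces $\gamma$ by
$\gamma^{-1}$. So we may assume $\sigma(\gamma)\geq0$. Fix a nontrivial
additive character $\psi$ of $F$, and consider the isomorphism
\[
 \cF:\cS(\cM_r)\to\cS(\cE_{r,r}),\qquad
 \cF f(X,Y)=\int_{\Mat_r(\D)}f(X,Z)\,\psi(\Trd(YZ))\,dZ.
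\]
The substitutions $Z\mapsto Z^\dagger$ and $Z\mapsto gZh^{-1}$ give
\[
 \cF(f\circ\tau)=(\cF f)\circ\tau,\qquad
 \cF\bigl((g,h)\cdot f\bigr)
 =\bigl(\lambda(g)/\lambda(h)\bigr)^r\,(g,h)\cdot\cF f.
\]
If $T$ has character $\chi_\gamma$, then $T\circ\cF$ has character
$\chi_\kappa$ with $\kappa=\gamma\nu^{dr}$, and $\sigma(\kappa)\geq r$. By
Proposition~\ref{prop:pencil}, $\tau$ fixes $T\circ\cF$, and hence $T$.
\end{proof}

\section{Rectangular symmetry by lifting}\label{sec:rect}
\begin{theorem}\label{thm:rect}
Let $p,q\geq0$. A distribution on $\cE_{p,q}$ which is invariant under
$\GL_p(\D)\times\GL_q(\D)$ is also invariant under
$\tau'(X,Y)=(Y^\dagger,X^\dagger)$.
\end{theorem}

If $pq=0$, the space is a point. We therefore assume $p,q\geq1$, and use
$n$, $G$ and $H$ as in the introduction.

\subsection{A space of quadruples}
Let
\[
 \cQ=\Mat_{n\times p}(\D)\oplus\Mat_{p\times n}(\D)\oplus
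     \Mat_{n\times q}(\D)\oplus\Mat_{q\times n}(\D),
\]
with elements $z=(x_1,x_2,y_1,y_2)$. Let $(a,b)\in H$ and $(g,h)\in L_n$
act together by
\[
 z\longmapsto(gx_1a^{-1},\ ax_2h^{-1},\ hy_1b^{-1},\ by_2g^{-1}).
\]
By \eqref{eq:jacobian}, this multiplies volumes by
$(\lambda(g)/\lambda(h))^{p-q}=\chi_\gamma(g,h)$, where for the rest of
this section $\gamma=\nu^{d(p-q)}$. Define
\begin{gather*}
 \mu(z)=(x_2y_1,y_2x_1)\in\cE_{p,q},\qquad
 \rho(z)=(x_1x_2,y_1y_2)\in\cE_{n,n},\\
 \iota(z)=(x_2^\dagger,x_1^\dagger,y_2^\dagger,y_1^\dagger)\in\cQ.
\end{gather*}
The map $\mu$ is $H$-equivariant and $L_n$-invariant, while $\rho$ is
$L_n$-equivariant and $H$-invariant. Direct substitution gives
\begin{equation}\label{eq:iota}
 \mu\circ\iota=\tau'\circ\mu,\qquad
 \rho\circ\iota=\tau\circ\rho,\qquad
 \iota(c\cdot z)=\theta(c)\cdot\iota(z)\quad(c\in H).
\end{equation}
Let $\cU\subset\cQ$ be the open set where $x_2$ and $y_2$ are surjective,
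and let $\cU^\circ\subset\cU$ be the open set where, in addition, $x_1$
and $y_1$ are injective. Both are stable under $H\times L_n$, and
$\cU^\circ$ is stable under $\iota$. Test functions on these sets are
extended by zero to $\cQ$.

\subsection{Two integration maps}
Fix Haar measures on $\cQ$, $\cE_{p,q}$ and $H$.

\begin{lemma}\label{lem:mu}
Integration along the fibers of $\mu$ gives a linear map
$\mu_!:\cS(\cU)\to\cS(\cE_{p,q})$, which is already surjective on
$\cS(\cU^\circ)$. It commutes with $H$, and
\[
 \mu_!(l\cdot\Phi)=\chi_\gamma(l)\,\mu_!\Phi\quad(l\in L_n),\qquad
 \mu_!(\Phi\circ\iota)=(\mu_!\Phi)\circ\tau'
 \quad(\Phi\in\cS(\cU^\circ)).
\]
\end{lemma}
\begin{proof}
For fixed surjective $x_2,y_2$, the map $\mu$ is linear and surjective in
$(x_1,y_1)$. So $\mu$ is a submersion on $\cU$. It maps $\cU^\circ$ onto
$\cE_{p,q}$, because $(X,Y)$ is the image of
\[
 x_1=\begin{pmatrix}I_p\\Y\end{pmatrix},\quad x_2=(I_p\ \ 0),\quad
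 y_1=\begin{pmatrix}X\\I_q\end{pmatrix},\quad y_2=(0\ \ I_q).
\]
A submersion is locally a coordinate projection, and the absolute
Jacobian of a change of coordinates is locally constant. Therefore the
pushforward of the measure $\Phi(z)\,dz$ has a density
$\mu_!\Phi\in\cS(\cE_{p,q})$, and every test function arises from some
$\Phi\in\cS(\cU^\circ)$. This is the submersion principle
(see \cite[Theorem~11]{HC}). The transformation rules follow by change of
variables: $H$, $\iota$ and $\tau'$ preserve the Haar measures, and
$l\in L_n$ multiplies volumes in $\cQ$ by $\chi_\gamma(l)$.
\end{proof}

For $\Phi\in\cS(\cU)$ put $\Phi^H(z)=\int_H\Phi(c\cdot z)\,dc$.

\begin{lemma}\label{lem:rho}
These integrals converge and have the following properties.
\begin{enumerate}
\item The value at $\Phi$ of an $H$-invariant distribution on $\cU$
depends only on $\Phi^H$.
\item For each $f\in\cS(\cE_{n,n})$ there is $\Phi\in\cS(\cU)$ with
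$\Phi^H=f\circ\rho$ on $\cU$.
\item For each $\Phi\in\cS(\cU^\circ)$ there is $f\in\cS(\cE_{n,n})$ with
$\Phi^H=f\circ\rho$ on all of $\cQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gr_j$ for the Grassmannian of $j$-dimensional subspaces of $\D^n$,
and consider the closed set
\[
 \cK=\{(X,Y,K,K')\in\cE_{n,n}\times\Gr_q\times\Gr_p: XK=0,\ YK'=0\}.
\]
The map $z\mapsto(\rho(z),\ker x_2,\ker y_2)$ makes $\cU$ a locally
trivial principal $H$-bundle over $\cK$. Indeed, the kernels determine
$(x_2,y_2)$ up to a unique element of $H$, a continuous choice exists over
charts of the Grassmannians, and $\rho(z)$ then determines $(x_1,y_1)$.
On a trivial piece $H\times\Omega$, our integral is integration over the
first factor. Hence it converges, $\Phi\mapsto\Phi^H$ maps $\cS(\cU)$ onto
$\cS(\cK)$, and (1) is the uniqueness of Haar measure.

The Grassmannians are compact, so the projection $\cK\to\cE_{n,n}$ is
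proper. Thus $f$ pulls back to an element of $\cS(\cK)$, which gives (2).

For (3), let $Z\subset\cE_{n,n}$ be the closed set where $\rank X\leq p$
and $\rank Y\leq q$, and let $Z^\circ$ be its open subset where both are
equalities. Then $\rho(\cQ)\subset Z$ and $\rho^{-1}(Z^\circ)=\cU^\circ$.
Over $Z^\circ$ the projection from $\cK$ is a homeomorphism, because
$K=\ker X$ and $K'=\ker Y$ there. So $\Phi^H$ comes from a test function
on $Z^\circ$. Extend it by zero to $Z$, and then to a test function $f$ on
$\cE_{n,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
Let $T$ be an $H$-invariant distribution on $\cE_{p,q}$. Then
$T\circ\mu_!$ is an $H$-invariant distribution on $\cU$. By
Lemma~\ref{lem:rho}(1) and~(2), the rule
\[
 \widehat T(f)=T(\mu_!\Phi)\qquad
 \text{whenever }\Phi\in\cS(\cU)\text{ and }\Phi^H=f\circ\rho
 \text{ on }\cU
\]
defines a distribution $\widehat T$ on $\cE_{n,n}$. If $\Phi$ corresponds
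to $f$ and $l\in L_n$, then $l\cdot\Phi$ corresponds to $l\cdot f$. So
$\widehat T$ has character $\chi_\gamma$ by Lemma~\ref{lem:mu}, and it is
$\tau$-invariant by Theorem~\ref{thm:square}.

Now take $\Phi\in\cS(\cU^\circ)$, and choose $f$ as in
Lemma~\ref{lem:rho}(3). Since $\theta$ preserves Haar measure on $H$,
\eqref{eq:iota} gives
$(\Phi\circ\iota)^H=\Phi^H\circ\iota=(f\circ\tau)\circ\rho$. Consequently
\[
 T\bigl((\mu_!\Phi)\circ\tau'\bigr)
 =T\bigl(\mu_!(\Phi\circ\iota)\bigr)
 =\widehat T(f\circ\tau)=\widehat T(f)=T(\mu_!\Phi).
\]
By Lemma~\ref{lem:mu}, the functions $\mu_!\Phi$ exhaust
$\cS(\cE_{p,q})$.
\end{proof}

\section{Fitting strata and descent on the group}\label{sec:group}
Let $L=H\times H$ act on $G$ by $(h_1,h_2)\cdot g=h_1gh_2^{-1}$, and put
$\chi(h_1,h_2)=\eta(h_1)\eta(h_2)^{-1}$. Since $\eta\circ\theta=\eta^{-1}$,
the adjoint is a compatible involution, the automorphism of $L$ being
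$(h_1,h_2)\mapsto(\theta(h_2),\theta(h_1))$. By \eqref{eq:odd},
Theorem~\ref{thm:group} amounts to
$\cD(G)^{\widetilde L,\widetilde\chi}=0$.

\subsection{Two idempotents}
Grade $\D^n$ by the decomposition $\D^p\oplus\D^q$. For $m\in\Mat_n(\D)$
write $m=m_0+m_1$, where $m_0$ preserves the grading and $m_1$ reverses
it. Let $e(m)$ be the projection onto $\ker m^n$ along $\im m^n$. By
Fitting's lemma, it is the unique idempotent $e$ commuting with $m$ for
which $me$ is nilpotent and $m+e$ is invertible. Hence $m\mapsto e(m)$
commutes with conjugation and with the adjoint. It is continuous on each
set where $\rank m^n$ is constant.

For $g\in G$ put $k=g^{-1}$ and
\[
 u=g_0k_0,\qquad v=k_0g_0,\qquad e_l=e(u),\qquad e_r=e(v).
\]
These four matrices preserve the grading. The equations $gk=kg=1$ give
\[
 k_1g_1=1-v,\qquad k_0g_1=-k_1g_0,\qquad g_0k_1=-g_1k_0.
\]
Thus $ug_1=-g_0k_1g_0=g_1v$, and clearly $ug_0=g_0v$. It follows that
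$u=gvg^{-1}$ and $e_l=ge_rg^{-1}$. Taking homogeneous parts, we get
$e_lg_i=g_ie_r$ for $i=0,1$. Define
\begin{equation}\label{eq:phi}
 \phi(g)=g_0(1-e_r)+g_1e_r=(1-e_l)g_0+e_lg_1.
\end{equation}
Replacing $g$ by $h_1gh_2^{-1}$ conjugates $u$ by $h_1$ and $v$ by $h_2$.
Replacing $g$ by $g^\dagger$ changes $(u,v)$ into
$(v^\dagger,u^\dagger)$. Therefore $\rank e_r$ is
$\widetilde L$-invariant, and the two expressions in \eqref{eq:phi} show
that $\phi$ is $\widetilde L$-equivariant.

\subsection{The strata and their fibers}
For $0\leq b\leq\min(p,q)$, let $G^{(b)}=\{g\in G:\rank e_r=2b\}$. In
blocks of sizes $p-b,b,b,q-b$, put $\varepsilon_b=\diag(0,1,1,0)$ and
\begin{equation}\label{eq:slice}
 g(X,Y;X',Y')=
 \begin{pmatrix}1&0&0&X\\0&X'&1&0\\0&1&Y'&0\\Y&0&0&1\end{pmatrix},
 \qquad w_b=g(0,0;0,0).
\end{equation}
Here $(X,Y)\in\cE_{p-b,q-b}$ and $(X',Y')\in\cE_{b,b}$. Empty blocks are
dropped, and an empty matrix has reduced norm $1$. Note that
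$w_b=w_b^{-1}=w_b^\dagger$.

\begin{lemma}\label{lem:strata}
The sets $G^{(b)}$ partition $G$, and $\bigcup_{b'\geq b}G^{(b')}$ is
closed for each $b$. The map $\phi$ sends $G^{(b)}$ continuously to
$Hw_bH$. Its fiber over $w_b$ is
\[
 W_b=\{g(X,Y;X',Y'): 1-XY\text{ is invertible and }X'Y'
 \text{ is nilpotent}\}.
\]
\end{lemma}
\begin{proof}
The matrix $k_0g_0=v$ is injective on $\ker e_r$, and $k_1g_1=1-v$ is
injective on $\im e_r$. Since $e_l$ and $e_r$ have the same rank, we
obtain isomorphisms
\begin{equation}\label{eq:isos}
 g_0:\ker e_r\xrightarrow{\ \sim\ }\ker e_l,\qquad
 g_1:\im e_r\xrightarrow{\ \sim\ }\im e_l.
\end{equation}
The first preserves the grading, so the two kernels have the same graded
dimension, and hence so do the two images. The second reverses the
grading, so the graded dimension of the images has the form $(b,b)$. This
gives the partition. The closedness and continuity assertions follow from
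$\rank e_r=n-\rank v^n$.

Choose $h_2\in H$ with $e_r=h_2\varepsilon_bh_2^{-1}$. By \eqref{eq:isos},
the matrix $h_1=\phi(g)h_2w_b$ is invertible, and it preserves the grading
on both $\ker\varepsilon_b$ and $\im\varepsilon_b$. So $h_1\in H$ and
$\phi(g)=h_1w_bh_2^{-1}$.

Suppose that $\phi(g)=w_b$, that is, $g_0(1-e_r)=1-\varepsilon_b$ and
$g_1e_r=w_b\varepsilon_b$. Comparing kernels and images by means of
\eqref{eq:isos} gives $e_r=e_l=\varepsilon_b$. Thus $g$ commutes with
$\varepsilon_b$, and the two equations say that $g$ has the form
\eqref{eq:slice}. Conversely, a matrix of that form lies in the fiber
exactly when it is invertible and $e_l=\varepsilon_b$. It is invertible if
and only if $1-XY$ and $1-X'Y'$ are, and then block inversion gives
\[
 u=\diag\bigl((1-XY)^{-1},\ 1-(1-X'Y')^{-1},\
              1-(1-Y'X')^{-1},\ (1-YX)^{-1}\bigr).
\]
So $e_l=\varepsilon_b$ if and only if $X'Y'$ is nilpotent.
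\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Lemma~\ref{lem:strata}, it is enough to show that
$\cD(G^{(b)})^{\widetilde L,\widetilde\chi}=0$ for each $b$. The stabilizer
$S$ of $w_b$ in $L$ consists of the pairs
\[
 \bigl(\diag(a_1,a_2,a_3,a_4),\ \diag(a_1,a_3,a_2,a_4)\bigr)
\]
with invertible blocks of sizes $p-b,b,b,q-b$. Its stabilizer
$\widetilde S$ in $\widetilde L$ is generated by $S$ and the adjoint, and
is unimodular. Applying Lemma~\ref{lem:frob}(2) to $\phi$, we get
\[
 \cD(G^{(b)})^{\widetilde L,\widetilde\chi}
 \simeq\cD(W_b)^{\widetilde S,\widetilde\chi}.
\]

Use \eqref{eq:slice} to view $W_b$ inside
$\cE=\cE_{p-b,q-b}\times\cE_{b,b}$. The pair $(a_1,a_4)$ acts on the first
factor and $(a_2,a_3)$ on the second, both by \eqref{eq:cyclic}. The
character $\chi|_S$ is $\chi_{\alpha\beta^{-1}}(a_2,a_3)$, and the adjoint
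acts as $\tau'\times\tau$. If $T\in\cD(\cE)^{S,\chi}$, then
Theorems~\ref{thm:rect} and~\ref{thm:square}, applied to one factor at a
time, give
\[
 T\bigl((f_1\circ\tau')\otimes(f_2\circ\tau)\bigr)
 =T\bigl(f_1\otimes(f_2\circ\tau)\bigr)=T(f_1\otimes f_2).
\]
Such products span $\cS(\cE)$, so
$\cD(\cE)^{\widetilde S,\widetilde\chi}=0$.

For a compact open set $\Omega\subset F^\times$, the subset of $W_b$ where
$\Nrd(1-XY)\in\Omega$ is $\widetilde S$-stable, open in $W_b$, and closed
in $\cE$. The restriction to it of any element of
$\cD(W_b)^{\widetilde S,\widetilde\chi}$ therefore extends by zero to an
element of $\cD(\cE)^{\widetilde S,\widetilde\chi}$, and so vanishes. These
subsets cover $W_b$. Hence $\cD(W_b)^{\widetilde S,\widetilde\chi}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We recall the argument of \cite{GK}. Assume that
$\Hom_H(\pi,\eta)\neq0$. Since $\theta(H)=H$ and
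$\eta\circ\theta=\eta^{-1}$, Corollary~\ref{cor:dual} allows us to fix a
nonzero $m\in\Hom_H(\pi^\vee,\eta^{-1})$. Regard $m$ as a generalized
vector of $\pi$, on which $H$ acts by $\eta$. By admissibility and
irreducibility, $f\mapsto\pi(f)m$ maps $\cS(G)$ onto $\pi$.

Let $\ell\in\Hom_H(\pi,\eta)$ be nonzero. The distribution
$f\mapsto\ell(\pi(f)m)$ satisfies \eqref{eq:biequiv}. Put
$f^\dagger(g)=f(g^\dagger)$. Applying Theorem~\ref{thm:group} to a
convolution $f_1*f_2$, we get
\[
 \ell\bigl(\pi(f_1)\pi(f_2)m\bigr)
 =\ell\bigl(\pi(f_2^\dagger)\pi(f_1^\dagger)m\bigr).
\]
Letting $f_2$ vary shows that $\ell\circ\pi(f_1)=0$ if and only if
$\pi(f_1^\dagger)m=0$. So the kernel of the surjection
\[
 \cS(G)\longrightarrow\pi^\vee,\qquad f\longmapsto\ell\circ\pi(f),
\]
does not depend on $\ell$. This surjection intertwines right translation
with $\pi^\vee$. By Schur's lemma, the surjections attached to two nonzero
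functionals are proportional, and therefore so are the functionals.
\end{proof}

\begin{remark}
The proof needs the adjoint, so it gives nothing for division algebras of
degree at least three. It also needs $F$ to be non-Archimedean, since
distributions supported on a closed set are treated as distributions on
that set. In particular, it does not reprove the Archimedean theorem of
\cite{LX}.
\end{remark}

\begin{thebibliography}{ALMSY}

\bibitem[AG]{AG}
A.~Aizenbud and D.~Gourevitch,
\emph{Generalized Harish-Chandra descent, Gelfand pairs, and an
Archimedean analog of Jacquet--Rallis's theorem}, with an appendix by the
authors and E.~Sayag, Duke Math. J. \textbf{149} (2009), 509--567.

\bibitem[ALMSY]{ALMSY}
U.~K. Anandavardhanan, H.~Lu, N.~Matringe, V.~S\'echerre and C.~Yang,
\emph{The sign of linear periods}, arXiv:2402.12106.

\bibitem[Ber]{Ber}
J.~Bernstein,
\emph{$P$-invariant distributions on $\GL(N)$ and the classification of
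unitary representations of $\GL(N)$ (non-Archimedean case)},
Lie Group Representations II, Lecture Notes in Math. \textbf{1041},
Springer, 1984, 50--102.

\bibitem[BGP]{BGP}
I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev,
\emph{Coxeter functors and Gabriel's theorem},
Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem[BZ]{BZ}
I.~N. Bernstein and A.~V. Zelevinsky,
\emph{Representations of the group $\GL(n,F)$ where $F$ is a
non-Archimedean local field},
Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[CS]{CS}
F.~Chen and B.~Sun,
\emph{Uniqueness of twisted linear periods and twisted Shalika periods},
Sci. China Math. \textbf{63} (2020), 1--22.

\bibitem[GK]{GK}
I.~M. Gelfand and D.~A. Kazhdan,
\emph{Representations of the group $\GL(n,K)$ where $K$ is a local field},
Lie Groups and Their Representations (Budapest, 1971), Halsted, 1975,
95--118.

\bibitem[Ge]{Geng}
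Z.~Geng,
\emph{Generalized linear periods and theta correspondence},
arXiv:2612.48716.

\bibitem[HC]{HC}
Harish-Chandra,
\emph{Harmonic analysis on reductive $p$-adic groups}, notes by
G.~van Dijk, Lecture Notes in Math. \textbf{162}, Springer, 1970.

\bibitem[JR]{JR}
H.~Jacquet and S.~Rallis,
\emph{Uniqueness of linear periods},
Compositio Math. \textbf{102} (1996), 65--123.

\bibitem[KP]{KP}
H.~Kraft and C.~Procesi,
\emph{Closures of conjugacy classes of matrices are normal},
Invent. Math. \textbf{53} (1979), 227--247.

\bibitem[LLX]{LLX}
Y.~Li, H.~Lu and J.~Xiao,
\emph{Uniqueness of twisted linear periods}, arXiv:2610.26983.

\bibitem[LX]{LX}
Y.~Li and J.~Xiao,
\emph{Uniqueness of twisted linear periods over Archimedean division
algebras}, arXiv:2610.19875.

\bibitem[Lu]{Lu}
H.~Lu,
\emph{The generalized linear period}, arXiv:2004.00447.

\bibitem[NM]{NM}
T.~Nakayama and Y.~Matsushima,
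\emph{\"Uber die multiplikative Gruppe einer $p$-adischen
Divisionsalgebra}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 622--628.

\bibitem[Ra]{Ragh}
A.~Raghuram,
\emph{On representations of $p$-adic $\GL_2(D)$},
Pacific J. Math. \textbf{206} (2002), 451--464.

\bibitem[Sh]{Sharma}
H.~Sharma,
\emph{On generalized linear periods for inner forms of $\GL_n$},
arXiv:2611.34177.

\bibitem[We]{Weng}
Y.~Weng,
\emph{Vector-valued Gelfand--Kazhdan criterion and its applications},
Ph.D. thesis, Zhejiang University, arXiv:2612.30262; Chapter~4 is joint
with F.~Chen and B.~Sun.

\end{thebibliography}
\end{document}
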